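\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\ptop}{\partial_{\rm top}}
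\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\ncRCD}{ncRCD}
\DeclareMathOperator{\CD}{CD}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title{On the convexity of subspaces with lower Ricci curvature bounds in noncollapsed RCD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega$ be a domain in a noncollapsed $\RCD(K,N)$ space whose closure, with the intrinsic metric and some measure of full support, is an $\RCD(\kappa,\infty)$ space. Suppose that $\Omega$ is locally quasiconvex and porous at its boundary points. We show that the measure is equivalent to the Hausdorff measure, that $\bar\Omega$ is itself a noncollapsed $\RCD(K,N)$ space, and that geodesics between points of $\Omega$ never meet the boundary. This extends a theorem of Han to singular ambient spaces. It proves a conjecture of Kapovitch and Zhu with these two hypotheses in place of rectifiability of the boundary, and we show by an example that rectifiability alone is not enough. We also prove invariance of domain for noncollapsed $\RCD(K,N)$ spaces.
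\end{abstract}

\section{Introduction}

A closed convex subset with positive measure and negligible boundary inherits the synthetic Ricci curvature bound of the ambient space \cite{AGS14}. Conversely, one may ask whether a Ricci curvature bound on a subset forces the subset to be convex. Han \cite{Han20} proved this for a domain in a smooth Riemannian manifold whose boundary is Lipschitz and almost everywhere $C^2$. If the closure of such a domain satisfies $\CD(K,\infty)$ for some measure of full support, then that measure is absolutely continuous, it does not charge the boundary, and the domain is locally convex.

Kapovitch and Zhu \cite{KZ22} took up the question when the ambient space $X$ is an Alexandrov space or a noncollapsed $\RCD(K,N)$ space ($\ncRCD(K,N)$ for short), and the subspace belongs to the same class. To state their conjecture about the general case, let $\dist_\Omega$ be the intrinsic metric of a connected open set $\Omega\subset X$. We write $\ptop$ for the topological boundary in $X$, and reserve $\partial$ for the intrinsic boundary of De Philippis and Gigli.

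\begin{conjecture}[{\cite[Conjecture 5.8]{KZ22}}]\label{conj}
Let $X$ be an $\ncRCD(K,N)$ space and $\Omega\subset X$ an open set with $\haus^{N-1}$-rectifiable boundary. If $(\bar\Omega,\dist_\Omega,\mu)$ is $\RCD(K,\infty)$ for a Radon measure $\mu$ of full support, then
\begin{enumerate}
\item[(a)] $\mu\mres\Omega\ll\haus^N$;
\item[(b)] $\mu(\ptop\Omega)=0$;
\item[(c)] geodesics of $(\bar\Omega,\dist_\Omega)$ between points of $\Omega$ avoid $\ptop\bar\Omega$, and so are local geodesics of $X$.
\end{enumerate}
\end{conjecture}

We will see that (c) fails in this generality. What is needed from Han's Lipschitz assumption is the following pair of metric properties.

\begin{definition}
A connected open set $\Omega\subset X$ is \emph{locally quasiconvex} if each point of $\ptop\Omega$ has a neighborhood $U$ such that $\dist_\Omega\le C\dist_X$ on $U\cap\Omega$ for some $C$. A point $q\in\ptop\Omega$ is \emph{porous} if
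\[
\limsup_{r\to0}\ \frac1r\sup_{x\in B^X_r(q)}\dist_X(x,\Omega)>0 .
\]
\end{definition}

The first property is the hypothesis of \cite[Theorem 1.3]{KZ22}. The second says that the complement of $\bar\Omega$ survives in at least one tangent cone at $q$. Both hold at every boundary point of a Lipschitz domain, and also for many fractal domains such as the Koch snowflake. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(X,\dist_X,\haus^N)$ be an $\ncRCD(K,N)$ space and let $\Omega\subset X$ be open, connected and locally quasiconvex. Assume that $\haus^{N-1}$-a.e.\ point of $\ptop\Omega$ is porous. If $(\bar\Omega,\dist_\Omega,\mu)$ is an $\RCD(\kappa,\infty)$ space for some $\kappa\in\R$ and some Radon measure $\mu$ of full support, then
\begin{enumerate}
\item\label{main:1} $\mu$ and $\haus^N\mres\Omega$ are mutually absolutely continuous, and in particular $\mu(\ptop\Omega)=0$;
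\item\label{main:2} $(\bar\Omega,\dist_\Omega,\haus^N)$ is an $\ncRCD(K,N)$ space;
\item\label{main:3} if every point of $\ptop\Omega$ is porous, then every geodesic of $(\bar\Omega,\dist_\Omega)$ starting in $\Omega$ lies in $\Omega$, except possibly for its endpoint. In particular, geodesics between points of $\Omega$ are local geodesics of $X$.
\end{enumerate}
\end{theorem}

Thus a dimension-free bound, with any constant and any measure, improves to the curvature and dimension bounds of the ambient space. In the case of a smooth ambient manifold and the $\RCD$ condition, the theorem removes Han's $C^2$ assumption.

\begin{remark}\label{rem:example}
Item \ref{main:3} can fail because of a single non-porous point, and the same example disproves Conjecture \ref{conj}(c). Let $X\subset\R^3$ be the convex hull of the points $(0,0,\pm1)$ and of the unit circle in the plane $\{x_3=0\}$ centered at $c=(1,0,0)$. Take distinct points $p_j\ne0$ on this circle with $p_j\to0$. The affine function $\ell_j(x)=\langle x-c,p_j-c\rangle$ attains its maximum over $X$, which is $1$, only at $p_j$. Hence for small $\eps_j>0$ the caps $C_j=X\cap\{\ell_j\ge1-\eps_j\}$ are pairwise disjoint, miss the $x_3$-axis, and have diameter at most $2^{-j}$. Put
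\[
\Omega=X\setminus\Big(\{0\}\cup\bigcup_jC_j\Big).
\]
Then $\bar\Omega=X\cap\bigcap_j\{\ell_j\le1-\eps_j\}$ is a convex body, $\Omega$ is its interior relative to $X$, and $\dist_\Omega$ is Euclidean. So $X$ and $\bar\Omega$ are both $\ncRCD(0,3)$ spaces. The set $\ptop\Omega=\ptop\bar\Omega$ consists of the origin and of countably many planar faces of finite total area, and all its points other than the origin are porous. The segment from $(0,0,-1)$ to $(0,0,1)$ joins two points of $\Omega$ and passes through the origin. Note that this segment lies in $\partial X$ and is still a geodesic of $X$.
\end{remark}

The statements about the measure need much less.

\begin{theorem}\label{thm:measure}
Let $\Omega$ be any nonempty connected open subset of an $\ncRCD(K,N)$ space, and let $Y$ be the completion of $(\Omega,\dist_\Omega)$. If $(Y,\dist_\Omega,\mu)$ is $\RCD(\kappa,\infty)$ and $\mu$ has full support, then
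\begin{enumerate}
\item\label{meas:1} $\mu\mres\Omega$ and $\haus^N\mres\Omega$ are mutually absolutely continuous;
\item\label{meas:2} $\mu$ vanishes on all Borel subsets of $(Y,\dist_\Omega)$ of Hausdorff dimension less than $N$.
\end{enumerate}
\end{theorem}

So Conjecture \ref{conj}(a) holds with no assumption on the boundary. Part (b) holds if $\Omega$ is locally quasiconvex, or if rectifiability is understood with respect to $\dist_\Omega$. For two measures which both satisfy a finite dimensional curvature condition, equivalence was proved by Cavalletti--Mondino \cite{CM16} and Kell \cite{Kell17}.

The proof of Theorem \ref{thm:main} also uses invariance of domain. For Alexandrov spaces this is due to Belegradek, Ivanov and Petrunin, see \cite[Section 3]{KZ22}. Their proof uses conical neighborhoods, and the lack of these is one of the two obstacles in the $\ncRCD$ case that are pointed out in \cite{KZ22}. It turns out that they are not needed.

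\begin{theorem}\label{thm:inv}
Let $X$ and $X'$ be noncollapsed $\RCD$ spaces of the same dimension, let $U\subset X\setminus\partial X$ be open, and let $f:U\to X'$ be continuous and injective. Then $f(U)$ is open and disjoint from $\partial X'$.
\end{theorem}

A related openness statement, for volume preserving $1$-Lipschitz maps, appears in the recent work of Li, Pasqualetto and Qian \cite{LPQ26}. Theorem \ref{thm:inv} removes from \cite[Theorem 1.3]{KZ22} both the quasiconvexity hypothesis and the hypothesis $\bar\Omega\cap\partial X=\varnothing$.

\begin{corollary}\label{cor:boundary}
Let $X$ be an $\ncRCD(K,N)$ space and let $\Omega\subset X$ be the interior of its closure. If $(\bar\Omega,\dist_\Omega,\haus^N)$ is an $\ncRCD(K,N)$ space, then
$\partial\bar\Omega=\ptop\bar\Omega\cup(\bar\Omega\cap\partial X)$.
\end{corollary}

In particular, if the domain in Theorem \ref{thm:main} is the interior of its closure, then its boundary is rectifiable by \cite{BNS22}. Some cases of Conjecture \ref{conj} are not decided here. We do not know whether (b) holds when $\ptop\Omega$ is rectifiable for $\dist_X$ but $\Omega$ is not locally quasiconvex. We also do not settle (c) under rectifiability alone when $\bar\Omega\cap\partial X=\varnothing$.

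The main difficulty in Theorem \ref{thm:main} is that $\bar\Omega$ has no dimension bound. With such a bound, the H\"older continuity of tangent cones along geodesics, due to Colding--Naber \cite{CN12} and Deng \cite{Deng25}, would carry Euclidean balls from $\Omega$ to the first boundary point of a geodesic. For $\mu$ we have no doubling property and no Laplacian comparison, so that theory does not apply. We replace it by an argument which uses only the evolution variational inequality of the heat flow. This inequality makes the entropy almost convex along almost geodesics, as in Daneri--Savar\'e \cite{DS08}. We apply it to heat kernels centered on curves close to the given geodesic, and to averages of two such kernels. Comparing the entropy of a mixture with that of its parts is an idea of Rajala and Sturm \cite{RS14}. Here it shows that the overlap of two heat kernels changes slowly along the geodesic, at every small scale. From the overlaps we recover a biLipschitz copy of $\R^N$ in each blow-up of $\bar\Omega$ at the boundary point, and by invariance of domain the point is not porous.

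Section \ref{sec:prelim} collects the known results that we use. Theorem \ref{thm:inv} and Corollary \ref{cor:boundary} are proved in section \ref{sec:inv}, and Theorem \ref{thm:measure} in section \ref{sec:measure}. Section \ref{sec:geodesic} contains the heat flow argument, and section \ref{sec:convex} completes the proof of Theorem \ref{thm:main}.

\section{Preliminary}\label{sec:prelim}

We assume $N\ge2$, since one dimensional spaces are intervals or circles. Geodesics are minimizing and have constant speed. By an optimal plan we mean a $W_2$-optimal probability measure $\Pi$ on geodesics $\gamma:[0,1]\to X$. We write $\nu_t$ for the law of $\gamma_t$ under $\Pi$.

\subsection{Structure theory for $\ncRCD(K,N)$ spaces}

Let $(X,\dist_X,\meas)$ be an $\ncRCD(K,N)$ space, so that $\meas=\haus^N$. The facts in this paragraph are from \cite{DPG18}. Tangent cones are $\ncRCD(0,N)$ spaces, and almost every point is regular, that is, its tangent cone is $(\R^N,\leb^N)$. The density $\Theta_X(x)=\lim_{r\to0}\meas(B_r(x))/\omega_Nr^N$ is positive and lower semicontinuous. The set $\mathcal S^k$ of points at which no tangent cone splits off $\R^{k+1}$ has Hausdorff dimension at most $k$. The boundary $\partial X$ is the closure of $\mathcal S^{N-1}\setminus\mathcal S^{N-2}$. We will also use the following.

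\begin{enumerate}
\item[(X1)] A regular point has a neighborhood homeomorphic to $\R^N$ \cite{KM21}. A point of $\mathcal S^{N-1}\setminus\mathcal S^{N-2}$ has a neighborhood homeomorphic to a closed half-space, the point corresponding to a boundary point \cite{BNS22}.

\item[(X2)] If $S$ is closed, $\haus^{N-1}(S)=0$ and $x\notin S$, then almost every point is joined to $x$ by a geodesic which avoids $S$ \cite[Proposition A.6]{KM21}.

\item[(X3)] Let $x$ be regular and $\eps>0$. For small $r$ there is a $(1+\eps)$-Lipschitz map $u:B_{2r}(x)\to\R^N$ such that the average of $\sum_i|\nabla u_i|^2$ over $B_r(x)$ is at least $N-\eps$. One takes a harmonic splitting map on a larger ball and applies the sharp gradient bound of Cheeger and Naber to all linear combinations of its components, see \cite{ChN15} and \cite[Section 3]{BNS22}.

\item[(X4)] If $z$ is an interior point of a geodesic from $x$ to $p$, then for small $r$ the average over $B_r(z)$ of the excess $\dist_X(x,\cdot)+\dist_X(\cdot,p)-\dist_X(x,p)$ is at most $Cr^2$ \cite{CN12}, \cite[Section 3]{MN19}.

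\item[(X5)] Let $\nu_0,\nu_1$ be supported in a bounded set $B$, with $\nu_1\le c\,\meas$. Then the optimal plan between them is unique, and $\nu_t\le C(B)\,c\,t^{-N}\meas$ \cite{GRS16,CM17}.

\item[(X6)] Let $\Pi$ be an optimal plan between absolutely continuous measures and write $\nu_t=g_t\meas$. For any three fixed times and $\Pi$-a.e.\ $\gamma$, the values of $v(t)=g_t(\gamma_t)^{-1/N}$ satisfy the three point form of
\begin{equation}\label{eq:CD}
v''+\tfrac KN|\dot\gamma|^2v\le0 .
\end{equation}
Conversely, an infinitesimally Hilbertian space in which such plans always exist is $\RCD(K,N)$ \cite{BS10,CMi21,Li24}.

\item[(X7)] The density $\Theta_X$ is continuous along the interior of every geodesic. This follows from the H\"older continuity of small balls along geodesics \cite{Deng25} and the continuity of volume \cite{DPG18}.
\end{enumerate}

\subsection{Heat flow and transport on $\RCD(\kappa,\infty)$ spaces}

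Let $(Y,\dist,\mu)$ be an $\RCD(\kappa,\infty)$ space with $\mu$ of full support. We may assume $\kappa\le0$. Write $\Ent$ for the entropy relative to $\mu$, and $P_h$ for the heat flow, both on functions and on the Wasserstein space $\mathcal P_2(Y)$. The flow is linear, and $\Ent P_h\nu$ is finite and nonincreasing for $h>0$. With $I(h)=\int_0^he^{\kappa s}ds$, it satisfies
\begin{align}
e^{\kappa h}W_2^2(P_h\nu,\sigma)&\le W_2^2(\nu,\sigma)+2I(h)\big(\Ent\sigma-\Ent P_h\nu\big),\label{eq:EVI}\\
W_2(P_h\nu,P_h\sigma)&\le e^{-\kappa h}W_2(\nu,\sigma).\label{eq:contr}
\end{align}
If $f$ is Lipschitz with bounded support, $g$ is bounded and Borel, and $0<h\le1$, then at every point of $Y$
\begin{gather}
(\lip P_hf)^2\le e^{-2\kappa h}P_h|\nabla f|^2,\label{eq:BE}\\
P_hf^2-(P_hf)^2\le Ch\Lip(f)^2,\qquad \Lip(P_hg)\le Ch^{-1/2}\|g\|_\infty .\label{eq:poinc}
\end{gather}
Here $\lip$ is the slope and $C=C(\kappa)$. For all of this see \cite{AGS14,AGS15,AGMR15}. If $f,f'$ are Lipschitz with bounded support, then $\langle\nabla P_hf,\nabla P_hf'\rangle\in W^{1,2}\cap L^\infty$ \cite{Sav14}.

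Between two measures in $\mathcal P_2(Y)$ which are absolutely continuous with respect to $\mu$ there is a unique optimal plan. It satisfies $\nu_t\ll\mu$, and for each $t$ the map $\gamma\mapsto\gamma_t$ is injective on a set of full measure \cite{RS14,GRS16}. If $\nu_0,\nu_1$ have bounded supports and bounded densities, then $\nu_t\le C\mu$ for all $t$ \cite{Raj12}. In this case we call the plan \emph{bounded}.

\section{Invariance of Domain for $\ncRCD$ spaces}\label{sec:inv}

Below $H^*_c$ is Alexander--Spanier cohomology with compact supports and $\Z_2$ coefficients \cite{Mas78}. Computing it in top degree by discarding a set of codimension two is an argument of Grove and Petersen \cite{GP93}, which is also used in \cite[Section 3]{KZ22}.

\begin{lemma}\label{lem:cohom}
Let $W$ be a nonempty connected open subset of an $\ncRCD(K,N)$ space $X$, and let $A$ be relatively closed in $W$. Then $H^N_c(A)\ne0$ if and only if $A=W$ and $W\cap\partial X=\varnothing$.
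\end{lemma}

\begin{proof}
Let $S$ be the closed set of points which have no neighborhood homeomorphic to an open subset of a closed half-space. By (X1) we have $S\subset\mathcal S^{N-2}$. So $S$ has Hausdorff dimension, and hence covering dimension, at most $N-2$.

The set $M=W\setminus S$ is a manifold with boundary, and it is dense in $W$. By (X2), two points of $B_r(x)\setminus S$ can be joined in $B_{3r}(x)\setminus S$, so $M$ is connected. If $W$ meets $\partial X$, then it meets $\mathcal S^{N-1}\setminus\mathcal S^{N-2}$, and the manifold boundary of $M$ is nonempty by (X1). If $W$ misses $\partial X$, then the manifold boundary of $M$ lies in $\mathcal S^{N-2}$, and is empty for dimension reasons.

The groups $H^k_c(A\cap S)$ vanish for $k\ge N-1$, so the exact sequence of the pair gives $H^N_c(A)\cong H^N_c(A\cap M)$. A connected $N$-manifold without boundary has $H^N_c=\Z_2$, and its proper closed subsets have $H^N_c=0$. If $M$ has boundary, then attaching an open collar makes $A\cap M$ a proper closed subset of a connected manifold without boundary. Hence $H^N_c(A)\neq0$ exactly when $M$ has no boundary and $A\supset M$. As $A$ is closed and $M$ is dense, the last condition means $A=W$.
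\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Let $V$ be an open ball with compact closure in $U$. Then $f$ is a homeomorphism from $\bar V$ onto its image. Let $W$ be the component of $X'\setminus f(\bar V\setminus V)$ which contains the connected set $f(V)$. The set $f(V)=f(\bar V)\cap W$ is closed in $W$, and $H^N_c(f(V))\cong H^N_c(V)\ne0$ by Lemma \ref{lem:cohom} applied in $X$. The same lemma applied in $X'$ shows that $f(V)=W$ and $W\cap\partial X'=\varnothing$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:boundary}]
The inclusion $(\bar\Omega,\dist_\Omega)\to X$ is $1$-Lipschitz and injective. By Theorem \ref{thm:inv}, the set $\bar\Omega\setminus\partial\bar\Omega$ is open in $X$ and misses $\partial X$. So it is contained in $\Omega\setminus\partial X$. The opposite inclusion holds because the two metrics agree locally on $\Omega$.
\end{proof}

\section{Regularity of the reference measure}\label{sec:measure}

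From now on $(Y,\dist,\mu)$ is as in Theorem \ref{thm:measure}, with $\dist=\dist_\Omega$. Balls, entropy and heat flow refer to this space. We call a ball centered in $\Omega$ \emph{small} if the concentric ball of ten times the radius is the same in $X$ and in $Y$, lies in $\Omega$, and carries the same metric in both. The geodesics of $X$ and of $Y$ between points of a small ball coincide.

\subsection{The measure in the interior}

\begin{proof}[Proof of item \ref{meas:1} of Theorem \ref{thm:measure}]
It is enough to work in a small ball $B$.

\textbf{Step 1:} We find $N$ Lipschitz functions whose $\mu$-gradients are independent on a subset of $B$ of positive $\mu$-measure.

Choose $\eps$ with $(N-1)(1+\eps)^2<N-\eps$, and a map $u$ as in (X3) on a ball $B_{2r}(x)\subset B$. Extend its components to Lipschitz functions on $Y$ with bounded support. Let $G=(\langle\nabla u_i,\nabla u_j\rangle)$ be their Gram matrix in $(Y,\dist,\mu)$. On $B_{2r}(x)$ the eigenvalues of $G$ are at most $(1+\eps)^2$.

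Suppose that $\det G=0$ $\mu$-a.e.\ on $B_{2r}(x)$. Then $\tr G\le(N-1)(1+\eps)^2$ there, and $\tr G$ is bounded elsewhere. Since $P_h\delta_y\to\delta_y$, inequality \eqref{eq:BE} gives
\[
\limsup_{h\to0}\sum_i(\lip P_hu_i)^2(y)\le(N-1)(1+\eps)^2
\]
at \emph{every} $y\in B_r(x)$, with a uniform bound. We may therefore integrate against $\meas$. As $P_hu_i\to u_i$ pointwise and boundedly, lower semicontinuity of the Cheeger energy of $X$ shows that the $\meas$-average of $\sum_i|\nabla u_i|^2$ over $B_r(x)$ is at most $(N-1)(1+\eps)^2$. This contradicts (X3).

\textbf{Step 2:} We show that $\mu\mres B$ is not singular with respect to $\meas$.

We use the integration by parts of Malliavin calculus, see \cite{BH91}. Put $f_i=P_hu_i$, and let $G$ now be the Gram matrix of $f=(f_1,\dots,f_N)$. Since $f_i\to u_i$ in $W^{1,2}$, for small $h$ we have $\det G>0$ on a subset of $B$ of positive $\mu$-measure. Let $\chi\ge0$ be Lipschitz with bounded support and equal to $1$ on $B$, and let $\omega=f_\#(\chi\det G\,\mu)$. For $\psi\in C_c^\infty(\R^N)$,
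\[
\Big|\int\partial_i\psi\,d\omega\Big|=\Big|\sum_j\int\chi\,(\cof G)_{ij}\,\langle\nabla(\psi\circ f),\nabla f_j\rangle\,d\mu\Big|\le C\|\psi\|_\infty .
\]
The inequality follows by integrating by parts, because $\chi(\cof G)_{ij}\in W^{1,2}\cap L^\infty$ and $\Delta f_j\in L^2$. So the derivatives of $\omega$ are measures, and hence $\omega\ll\leb^N$. If $E\subset B$ is compact and $\meas(E)=0$, then $\leb^N(f(E))=0$, and so $\int_E\det G\,d\mu=0$. Thus the nonzero measure $\det G\,\mu\mres B$ is absolutely continuous with respect to $\meas$.

\textbf{Step 3:} We conclude by the interpolation argument of \cite{CM16,Kell17}.

We will use that if measures bounded by a fixed finite measure converge weakly, then they converge on every Borel set. By Step 2 there is a probability measure $\nu_1$ on $B$ with bounded density with respect to both $\mu$ and $\meas$.

Suppose that $E\subset B$ has $\mu(E)>0=\meas(E)$, and let $\nu_0$ be $\mu\mres E$, normalized. The optimal plan from $\nu_0$ to $\nu_1$ is the same in $X$ and in $Y$. We have $\nu_t\le C\mu$, so $\nu_t(E)\to1$ as $t\to0$. But $\nu_t(E)=0$ for $t>0$ by (X5), a contradiction.

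Suppose that $\meas(E)>0=\mu(E)$, and let $\nu_0$ be $\meas\mres E$, normalized. As $\mu$ has full support, $\nu_0$ is a weak limit of probability measures $\nu_0^j$ on $B$ with bounded $\mu$-densities. The interpolants $\nu_t^j$ between $\nu_0^j$ and $\nu_1$ are absolutely continuous with respect to $\mu$, so they vanish on $E$. By (X5) they are bounded by $Ct^{-N}\meas$ and converge to $\nu_t$. Hence $\nu_t(E)=0$ for $t>0$. On the other hand (X5), with time reversed, gives $\nu_t\le C\meas$ for $t\le1/2$. So $\nu_t(E)\to1$, again a contradiction.
\end{proof}

\subsection{Entropy of heat kernels}

Write $\mu=\rho\,\meas$ on $\Omega$. We call $x\in\Omega$ a \emph{Euclidean point} if it is a regular point of $X$ and a Lebesgue point of $\rho$, with $0<\rho(x)<\infty$. By what we just proved, $\mu$-a.e.\ point of $\Omega$ is Euclidean. At such a point the spaces $(Y,\dist/r,\mu/(\rho(x)r^N),x)$ converge to $(\R^N,\leb^N,0)$ as $r\to0$, in the pointed measured Gromov--Hausdorff sense. Let $g_\lambda$ be the heat kernel of $\R^N$ at time $\lambda$.

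\begin{lemma}\label{lem:euclid}
Let $x$ be Euclidean and $\lambda>0$. Let $\eta_r$ be averages of a fixed number of Dirac masses, whose atoms converge in the blow-up at $x$, and let $\eta$ be the limit measure on $\R^N$. Then $P_{\lambda r^2}\eta_r$ converges weakly to $\eta*g_\lambda$, and
\[
\Ent P_{\lambda r^2}\eta_r+N\log r+\log\rho(x)\longrightarrow\Ent_{\leb^N}(\eta*g_\lambda).
\]
In particular, $\Ent P_h\delta_x+\frac N2\log h$ is bounded as $h\to0$.
\end{lemma}

\begin{proof}
The left hand side is the entropy in the rescaled space. By \cite{GMS15}, the heat flows of the rescaled spaces converge in $W_2$ and their entropies $\Gamma$-converge. This gives the first claim and the lower bound in the second. For the upper bound, choose $\sigma_r\to\eta*g_{\lambda-h}$ in $W_2$ with converging entropies. Apply \eqref{eq:EVI} in the rescaled space, with $\sigma=\sigma_r$, to the flow between the times $\lambda-h$ and $\lambda$. Then let $r\to0$, and afterwards $h\to0$.
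\end{proof}

The next lemma is a version of an estimate of \cite{DS08}. The \emph{action} of a curve $(\alpha_t)_{t\in[0,1]}$ in $\mathcal P_2(Y)$ is $\int_0^1|\dot\alpha_t|^2dt$.

\begin{lemma}\label{lem:convex}
Let $(\alpha_t)$ have action $A\le W_2^2(\alpha_0,\alpha_1)+e$. If $0\le t_1<t_2\le1$ and $t=(1-\theta)t_1+\theta t_2$ with $0<\theta<1$, then for $0<h\le1$
\[
\Ent P_h\alpha_t\le(1-\theta)\Ent\alpha_{t_1}+\theta\Ent\alpha_{t_2}+C(\kappa)\,\theta(1-\theta)\Big(A+\frac eh\Big).
\]
\end{lemma}

\begin{proof}
Put $F(\beta)=W_2^2(\alpha_{t_1},\beta)/(t-t_1)+W_2^2(\beta,\alpha_{t_2})/(t_2-t)$, and let $A'$ be the part of the action outside $[t_1,t_2]$. The triangle and Cauchy--Schwarz inequalities give $A'+F(\beta)\ge W_2^2(\alpha_0,\alpha_1)$ for every $\beta$, and also $A'+F(\alpha_t)\le A$. Hence $F(\beta)\ge F(\alpha_t)-e$. Take $\beta=P_h\alpha_t$, and use \eqref{eq:EVI} with $\sigma=\alpha_{t_1}$ and with $\sigma=\alpha_{t_2}$. We get
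\[
-|\kappa|hA-e\le \exp(\kappa h)F(\beta)-F(\alpha_t)\le2I(h)\,\frac{(1-\theta)\Ent\alpha_{t_1}+\theta\Ent\alpha_{t_2}-\Ent\beta}{\theta(1-\theta)(t_2-t_1)} .
\]
The claim follows, since $I(h)\ge h\exp(\kappa)$.
\end{proof}

A lower bound on the entropy of a heat kernel gives an upper bound on volume. Indeed, \eqref{eq:EVI} with $\nu=\delta_y$, $h=r^2\le1$ and $\sigma$ the normalized restriction of $\mu$ to $B_r(y)$ yields
\begin{equation}\label{eq:volume}
\log\mu(B_r(y))\le-\Ent P_{r^2}\delta_y+C(\kappa).
\end{equation}

\begin{proof}[Proof of item \ref{meas:2} of Theorem \ref{thm:measure}]
By the mass distribution principle it suffices to show that
\begin{equation}\label{eq:dim}
\liminf_{r\to0}\frac{\log\mu(B_r(y))}{\log r}\ge N
\end{equation}
for $\mu$-a.e.\ $y$. This holds at Euclidean points. Suppose that it fails on a bounded set $E\subset Y\setminus\Omega$ of positive measure. Let $\Pi$ be a bounded optimal plan from a measure with compact support in $\Omega$ to the normalized restriction of $\mu$ to $E$. Choose $0<a<a'<b<1$ such that $\nu_b(E)>0$ and $\gamma([0,a'])\subset\Omega$ for $\Pi$-a.e.\ $\gamma$.

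By \eqref{eq:EVI}, $W_2(\nu_0,P_h\nu_a)\le W_2(\nu_0,\nu_a)+Ch$ and $W_2(P_h\nu_b,\nu_1)\le W_2(\nu_b,\nu_1)+Ch$. The triangle inequality then gives $W_2^2(P_h\nu_a,P_h\nu_b)\ge W_2^2(\nu_a,\nu_b)-Ch$. The quantity
\[
e_h(\gamma)=\exp(-2\kappa h)\,\dist(\gamma_a,\gamma_b)^2-W_2^2(P_h\delta_{\gamma_a},P_h\delta_{\gamma_b})
\]
is nonnegative by \eqref{eq:contr}, and the joint convexity of $W_2^2$ shows that $\int e_h\,d\Pi\le Ch$.

Apply Lemma \ref{lem:convex} to the curve $P_h\delta_{\gamma_t}$, $t\in[a,b]$, reparametrized on $[0,1]$, at the times $a,a',b$. For a.e.\ $\gamma$ the points $\gamma_a$ and $\gamma_{a'}$ are Euclidean. So Lemma \ref{lem:euclid} and \eqref{eq:volume} give, for small $r$,
\[
\log\mu(B_r(\gamma_b))\le N\log r+C_\gamma\big(1+r^{-2}e_{r^2}(\gamma)\big).
\]
Let $r_j=\exp(-j^2)$. The sum $\sum_j j^{-2}r_j^{-2}e_{r_j^2}$ is $\Pi$-integrable, so $r_j^{-2}e_{r_j^2}(\gamma)=o(|\log r_j|)$ for a.e.\ $\gamma$. Since $\log r_{j+1}/\log r_j\to1$, inequality \eqref{eq:dim} holds $\nu_b$-a.e. This contradicts $\nu_b(E)>0$.
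\end{proof}

\section{Heat flow along a geodesic}\label{sec:geodesic}

Given a geodesic $\gamma$ of $Y$, we say that $t$ is a \emph{Euclidean time} if $\gamma_t$ is a Euclidean point. We call $\gamma$ \emph{typical} if both its endpoints lie in $\Omega$ and the Euclidean times are dense in $\gamma^{-1}(\Omega)$. The goal of this section is the following.

\begin{proposition}\label{prop:hit}
Assume that $\Omega$ is locally quasiconvex, so that $Y=\bar\Omega$. Let $\gamma$ be a typical geodesic which meets $\ptop\Omega$, and let $q$ be the first point at which it does. Then
\begin{enumerate}
\item\label{hit:1} $\limsup_{r\to0}r^{-N}\mu(B_r(q))<\infty$;
\item\label{hit:2} $q$ is not porous.
\end{enumerate}
\end{proposition}

We begin with a substitute for the Laplacian comparison at Euclidean points.

\begin{lemma}\label{lem:laplace}
Let $x\ne p$ be points of a typical geodesic, with $x$ Euclidean. Then there is $C$ such that $W_2(P_h\delta_x,\delta_p)\le\dist(x,p)+Ch$ for all small $h$.
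\end{lemma}

\begin{proof}
By the triangle inequality we may move $p$ towards $x$, and so assume that it lies in a small ball centered at $x$. Choose a Euclidean point $z$ on the geodesic, strictly between $x$ and $p$, and put $r=\sqrt h$. By (X4) and the Lebesgue point property, for small $r$ there is a set $E\subset B_r(z)$ with $\meas(E)\ge\meas(B_r(z))/2$ on which
\[
\dist(x,\cdot)+\dist(\cdot,p)\le\dist(x,p)+Ch\qquad\text{and}\qquad\rho\ge\rho(z)/2 .
\]
Let $\sigma$ be $\mu\mres E$, normalized. Then $\Ent\sigma\le-N\log r+C\le\Ent P_h\delta_x+C$, by Lemma \ref{lem:euclid}. As $W_2(\delta_x,\sigma)$ is bounded away from zero, \eqref{eq:EVI} gives $W_2(P_h\delta_x,\sigma)\le W_2(\delta_x,\sigma)+Ch$.

The functions $\dist(x,\cdot)$ and $\dist(\cdot,p)$ are bounded away from zero on $E$, and oscillate there by at most $2r$. So their $L^2(\sigma)$ norms exceed their means by at most $Ch$. It follows that $W_2(\delta_x,\sigma)+W_2(\sigma,\delta_p)\le\dist(x,p)+Ch$, which proves the lemma.
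\end{proof}

We will measure the overlap of two probability measures of finite entropy by their Jensen--Shannon divergence
\[
J(\alpha,\beta)=\tfrac12\Ent\alpha+\tfrac12\Ent\beta-\Ent\tfrac{\alpha+\beta}2 .
\]
It is the mean of the relative entropies of $\alpha$ and $\beta$ with respect to $(\alpha+\beta)/2$. With $\|\alpha-\beta\|=\sup_E|\alpha(E)-\beta(E)|$, it satisfies the standard inequalities
\begin{equation}\label{eq:JS}
\tfrac12\|\alpha-\beta\|^2\le J(\alpha,\beta)\le\|\alpha-\beta\| ,
\end{equation}
the first of which is Pinsker's. In $\R^N$, the divergence of two translates of $g_\lambda$ at distance $\ell$ equals $j(\ell/\sqrt\lambda)$, where $j$ is continuous, $j(0)=0$ and $j(\infty)=\log2$. Fix $\lambda_0\ge2$ and $\ell_1$ such that
\begin{equation}\label{eq:j}
j\le\tfrac1{32}\ \text{ on }[0,2/\sqrt{\lambda_0}],\qquad j\ge\tfrac35\ \text{ on }[\ell_1,\infty).
\end{equation}

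\begin{proof}[Proof of Proposition \ref{prop:hit}]
Reparametrize $\gamma$ affinely so that it is defined on an interval containing $[0,1]$ in its interior, the times $0$ and $1$ are Euclidean, and $q=\gamma_\tau$ with $0<\tau<1$. Put $D=\dist(\gamma_0,\gamma_1)$, and fix Euclidean times $0<a'<a<\tau<b<1$. The constants below may depend on $\gamma$ and on these choices, and $h$ is always small.

\textbf{Step 1:} We show that the heat flow barely shortens $\gamma$, and barely moves mass away from it.

Take points $p$ and $p'$ of $\gamma$ before $\gamma_0$ and after $\gamma_1$. Lemma \ref{lem:laplace} for the pairs $(\gamma_0,p)$ and $(\gamma_1,p')$, together with the triangle inequality from $\delta_p$ to $\delta_{p'}$, gives
\begin{equation}\label{eq:ends}
W_2(P_h\delta_{\gamma_0},P_h\delta_{\gamma_1})\ge D-Ch .
\end{equation}
Next use the lemma for the pairs $(\gamma_a,\gamma_0)$ and $(\gamma_b,\gamma_1)$, and then \eqref{eq:contr}. For all $t\in[a,b]$ we get $W_2(\delta_{\gamma_0},P_h\delta_{\gamma_t})\le tD+Ch$ and $W_2(P_h\delta_{\gamma_t},\delta_{\gamma_1})\le(1-t)D+Ch$. Therefore
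\begin{equation}\label{eq:excess}
\int Q_t\,dP_h\delta_{\gamma_t}\le Ch,\qquad\text{where}\quad Q_t(y)=\frac{\dist(\gamma_0,y)^2}t+\frac{\dist(y,\gamma_1)^2}{1-t}-D^2\ge0 .
\end{equation}
The constant does not depend on $t\in[a,b]$.

\textbf{Step 2:} We bound the entropy of heat kernels centered on $\gamma$.

Let $E_h(t)=\Ent P_h\delta_{\gamma_t}+\frac N2\log h$. By \eqref{eq:contr} and \eqref{eq:ends}, Lemma \ref{lem:convex} applies to the curve $P_h\delta_{\gamma_t}$ with $e\le Ch$. For $t\in[a,b]$ it gives
\[
E_{2h}(t)\le(1-t)E_h(0)+tE_h(1)+C,\qquad E_{2h}(a')\le\big(1-\tfrac{a'}t\big)E_h(0)+\tfrac{a'}tE_h(t)+C .
\]
By Lemma \ref{lem:euclid}, $E_h$ is bounded at the times $0$, $a'$ and $1$. Hence $|E_h(t)|\le C$ for all $t\in[a,b]$ and all small $h$.

Item \ref{hit:1} now follows from \eqref{eq:volume}. Letting $h\to0$ we also get
\begin{equation}\label{eq:rho}
|\log\rho(\gamma_s)|\le C\quad\text{for all Euclidean times }s\in[a,b].
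\end{equation}
Finally, \eqref{eq:EVI} with $\nu=\sigma=P_h\delta_q$ gives $W_2^2(P_{2h}\delta_q,P_h\delta_q)\le Ch$. Summing over dyadic times,
\begin{equation}\label{eq:displace}
W_2(P_h\delta_q,\delta_q)\le C\sqrt h .
\end{equation}

\textbf{Step 3:} We carry a Euclidean grid to the time $\tau$, keeping the overlaps of heat kernels.

Fix an integer $R$ and let $\Gamma_R=\Z^N\cap[-R,R]^N$. For $\xi,\xi'\in\Gamma_R$ with $\xi\ne\xi'$ put $\lambda_{\xi\xi'}=(|\xi-\xi'|-1)^2/\ell_1^2$. Let $\Lambda$ be the finite set consisting of $\lambda_0$ and of those $\lambda_{\xi\xi'}$ which are at least $2\lambda_0$. Take a Euclidean time $s\in(a,\tau)$, to be chosen close to $\tau$, and a scale $r$, to be chosen small depending on $s$. Constants $C_R$ may depend on $R$, but not on $s$ or $r$.

For $y$ within distance $O(r)$ of $\gamma_s$, let $\bar y\in\R^N$ be its image under the Gromov--Hausdorff approximations of the blow-up at $\gamma_s$. By Lemma \ref{lem:euclid}, for each $\xi\in\Gamma_R$ and small $r$, the measure $P_{r^2}\delta_{\gamma_s}$ gives mass at least $1/C_R$ to the set $\{|\bar y-\xi|\le1/2\}$. By \eqref{eq:excess} there is a point $y_\xi$ with
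\[
|\bar y_\xi-\xi|\le\tfrac12,\qquad Q_s(y_\xi)\le C_Rr^2 .
\]
Let $c_\xi:[0,1]\to Y$ be a broken geodesic from $\gamma_0$ to $\gamma_1$ with one break, at $c_\xi(s)=y_\xi$. Its action is $D^2+Q_s(y_\xi)$. For $\xi=0$ we take $y_0=\gamma_s$ and $c_0=\gamma$. Put $q_\xi=c_\xi(\tau)$.

We claim that if $s$ is close enough to $\tau$, then for all small $r$, all $\xi,\xi'\in\Gamma_R$ and all $\lambda\in\Lambda$,
\begin{equation}\label{eq:transfer}
\Big|J\big(P_{\lambda r^2}\delta_{q_\xi},P_{\lambda r^2}\delta_{q_{\xi'}}\big)-j\big(|\bar y_\xi-\bar y_{\xi'}|/\sqrt\lambda\big)\Big|\le\tfrac1{32}.
\end{equation}

To see this, let $\beta_t=\frac12(\delta_{c_\xi(t)}+\delta_{c_{\xi'}(t)})$, where $\xi=\xi'$ is allowed. For $\lambda\in[1,1+\max\Lambda]$ put
\[
H(t,\lambda)=\Ent P_{\lambda r^2}\beta_t+N\log r+\log\rho(\gamma_s),\qquad
\bar H(\lambda)=\Ent_{\leb^N}\big(\tfrac12(\delta_{\bar y_\xi}+\delta_{\bar y_{\xi'}})*g_\lambda\big).
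\]
The functions $\bar H$ are bounded and equicontinuous, independently of $s$ and $r$. By Lemma \ref{lem:euclid} and compactness, $H(s,\lambda)-\bar H(\lambda)\to0$ as $r\to0$, for fixed $s$ and $\lambda$. By the same lemma and \eqref{eq:rho}, $|H(0,\lambda)|+|H(1,\lambda)|\le C_R$.

By \eqref{eq:contr} and \eqref{eq:ends}, Lemma \ref{lem:convex} applies to each curve $t\mapsto P_{\lambda r^2}\beta_t$ with $e\le C_Rr^2$. Put $\eps=\sqrt{\tau-s}$ and use the lemma with $h=\eps r^2$, once at the times $s,\tau,1$ and once at the times $0,s,\tau$. For $\lambda\in\Lambda$ we obtain
\begin{align*}
H(\tau,\lambda)&\le(1-\theta)H(s,\lambda-\eps)+\theta H(1,\lambda-\eps)+C_R\,\theta/\eps,&\theta&=\eps^2/(1-s),\\
H(s,\lambda+\eps)&\le(1-\theta')H(\tau,\lambda)+\theta'H(0,\lambda)+C_R\,\theta'/\eps,&\theta'&=\eps^2/\tau .
\end{align*}
So for small $r$,
\[
\bar H(\lambda+\eps)-C_R\eps\le H(\tau,\lambda)\le\bar H(\lambda-\eps)+C_R\eps .
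\]
If $s$ is close to $\tau$, this gives $|H(\tau,\lambda)-\bar H(\lambda)|\le1/64$. Apply it to the pairs $(\xi,\xi)$, $(\xi',\xi')$ and $(\xi,\xi')$. The terms $N\log r+\log\rho(\gamma_s)$ cancel in $J$, and \eqref{eq:transfer} follows.

\textbf{Step 4:} We show that each $\alpha_\xi=P_{\lambda_0r^2}\delta_{q_\xi}$ gives mass at least $19/20$ to a ball $B_{Lr}(w_\xi)$, with $L$ independent of $R$, $s$ and $r$.

By local quasiconvexity, $q$ has a neighborhood $V$ in $Y$ which is biLipschitz to a bounded subset of $X$. So $V$ is a doubling metric space. Hence there is $k$ such that, for every $\ell>0$, $V$ can be partitioned into Borel cells of diameter at most $2\ell$, colored with $k$ colors so that distinct cells of the same color are at distance at least $\ell$. One takes the Voronoi cells of a maximal $\ell$-separated set.

We have $\dist(q_\xi,q)\le C(\tau-s)+o(1)$ as $r\to0$. By \eqref{eq:contr} and \eqref{eq:displace}, we may assume that $\alpha_\xi(V)\ge1/2$. Let $\ell=L'r$. If $E\subset V$ and $E'\subset Y$ are at distance at least $\ell$, then the first inequality in \eqref{eq:poinc}, applied to $(\ell-\dist(\cdot,E))_+$, gives
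\begin{equation}\label{eq:sep}
\alpha_\xi(E)\,\alpha_\xi(E')\le C\lambda_0/L'^2 .
\end{equation}
Some color has mass at least $1/(2k)$. If all its cells had mass less than $1/(6k)$, they could be divided into two groups of mass at least $1/(6k)$ each. This contradicts \eqref{eq:sep} when $L'$ is large. So one cell has mass at least $1/(6k)$. By \eqref{eq:sep} again, its $\ell$-neighborhood has mass at least $19/20$ when $L'$ is large. We let $w_\xi$ be a point of this cell, and $L=4L'$.

\textbf{Step 5:} We show that there is $C$, independent of $R$, such that for all small $r$
\begin{equation}\label{eq:QI}
C^{-1}|\xi-\xi'|-C\le\frac{\dist(w_\xi,w_{\xi'})}r\le C|\xi-\xi'|\quad(\xi,\xi'\in\Gamma_R),\qquad \dist(w_0,q)\le Cr .
\end{equation}

The last inequality follows from \eqref{eq:displace}. If $|\xi-\xi'|=1$, then \eqref{eq:j} and \eqref{eq:transfer} give $J(\alpha_\xi,\alpha_{\xi'})\le1/16$. So $\|\alpha_\xi-\alpha_{\xi'}\|<1/2$ by \eqref{eq:JS}, and the balls $B_{Lr}(w_\xi)$ and $B_{Lr}(w_{\xi'})$ intersect. Following a path in the grid gives the upper bound.

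For the lower bound we may assume that $\xi\neq\xi'$ and $\lambda=\lambda_{\xi\xi'}\ge2\lambda_0$. Put $h=(\lambda-\lambda_0)r^2$, so that $h\ge\lambda r^2/2$. By \eqref{eq:JS}, \eqref{eq:j} and \eqref{eq:transfer} we have $\|P_h\alpha_\xi-P_h\alpha_{\xi'}\|\ge1/2$. For a Borel set $E$, the function $f=P_h\chi_E$ takes values in $[0,1]$, and $\Lip f\le C/(r\sqrt\lambda)$ by \eqref{eq:poinc}. By Step 4, $P_h\alpha_\xi(E)=\int f\,d\alpha_\xi$ differs from $f(w_\xi)$ by at most $1/20+Lr\Lip f$. Therefore
\[
\frac12\le\frac1{10}+\frac C{\sqrt\lambda}\Big(\frac{\dist(w_\xi,w_{\xi'})}r+2L\Big),
\]
which gives the lower bound.

\textbf{Step 6:} We blow up at $q$.

Let $\varrho_i\to0$ be any sequence. After passing to a subsequence, $(X,\dist_X/\varrho_i,q)$ converges to an $\ncRCD(0,N)$ space $T$, and $\bar\Omega$ converges to a closed set $F\subset T$. Choose $R_i\to\infty$ so slowly that \eqref{eq:QI} is available for $R=R_i$ and $r=\varrho_i/\sqrt{R_i}$. By local quasiconvexity, \eqref{eq:QI} also holds for $\dist_X$, with another constant. Hence the maps $\xi/\sqrt{R_i}\mapsto w_\xi$ subconverge to a biLipschitz embedding of $\R^N$ into $F$.

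The image of this embedding is complete, hence closed in $T$. It is open by Theorem \ref{thm:inv}. Since $T$ is connected, $F=T$. As the sequence $\varrho_i$ was arbitrary, $q$ is not porous.
\end{proof}

\section{Convexity}\label{sec:convex}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Z$ be the set of non-porous points of $\ptop\Omega$. By local quasiconvexity, the null sets of Hausdorff measures on $Y=\bar\Omega$ are the same for the two metrics. In particular $\haus^{N-1}(Z)=0$ for both. A porous point is not a point of $\meas$-density of $\bar\Omega$, so $\meas(\ptop\Omega)=0$. Hence the $N$-dimensional Hausdorff measure of $Y$ is $\meas\mres\Omega$.

\textbf{Step 1:} We show that an optimal plan $\Pi$ of $Y$ between measures $\nu_0,\nu_1\ll\meas\mres\Omega$ is concentrated on geodesics contained in $\Omega$.

By Theorem \ref{thm:measure} we have $\nu_0,\nu_1\ll\mu$. Splitting $\Pi$ into countably many pieces, we may assume that it is bounded. Then $\nu_t\le C\mu$, and the geodesics of $\Pi$ have speed at most some $D$. Since $\mu$-a.e.\ point of $\Omega$ is Euclidean, Fubini's theorem shows that $\Pi$-a.e.\ $\gamma$ is typical. By Proposition \ref{prop:hit}, a typical geodesic which leaves $\Omega$ meets one of the sets
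\[
Z_k=\{q\in Z:\ \mu(B_r(q))\le kr^N\text{ for all }r\le1/k\}.
\]
Let $q\in Z_k$ and let $r$ be small. A geodesic of $\Pi$ which meets $B_r(q)$ spends time at least $r/D$ in $B_{2r}(q)$. So the $\Pi$-measure of these geodesics is at most
\[
\frac Dr\int_0^1\nu_t(B_{2r}(q))\,dt\le Ckr^{N-1}.
\]
We can cover $Z_k$ by balls centered in $Z_k$ with $\sum r_i^{N-1}$ arbitrarily small. Thus $\Pi$-a.e.\ geodesic misses every $Z_k$.

\textbf{Step 2:} We prove item \ref{main:2}.

Let $\Pi$ be as in Step 1. Each $\nu_t$ is absolutely continuous with respect to $\mu$ and is concentrated on $\Omega$, so $\nu_t=g_t\meas$. The map $\gamma\mapsto\gamma_t$ is essentially injective. So the value $g_t(\gamma_t)$ does not change when $\Pi$ is restricted to a Borel set of geodesics.

By Step 1 and compactness of each geodesic, we can split $\Pi$ into countably many pieces with the following property. For each piece, $[0,1]$ is covered by finitely many relatively open intervals, during each of which all geodesics of the piece stay in one small ball. On a closed subinterval of such an interval the normalized piece is an optimal plan of $X$, so (X6) applies to it.

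Fix a countable dense set of times containing $0$, $1$ and any given $t$. For $\Pi$-a.e.\ $\gamma$, the function $v=g_\cdot(\gamma_\cdot)^{-1/N}$ on this set satisfies the three point form of \eqref{eq:CD} for all sufficiently close triples. Since \eqref{eq:CD} is a local condition, the inequality holds for all triples, as in the globalization argument of \cite{BS10}. In particular it holds for $(0,t,1)$.

Minimal weak upper gradients are local, and the open set $\Omega$ has full measure in $(Y,\dist,\meas\mres\Omega)$ and is locally isometric to $X$. So this space is infinitesimally Hilbertian. By (X6) it is $\RCD(K,N)$.

\textbf{Step 3:} We prove item \ref{main:1}.

We now know that $Y$ is an $\ncRCD(K,N)$ space. So we can apply item \ref{meas:1} of Theorem \ref{thm:measure} with $Y$ as both the ambient space and the open set. It shows that $\mu$ is equivalent to the Hausdorff measure $\meas\mres\Omega$ on all of $Y$.

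\textbf{Step 4:} We prove item \ref{main:3}.

Let $\gamma:[0,1]\to Y$ be any geodesic with $\gamma_0\in\Omega$, and suppose that it first meets $\ptop\Omega$ at $q=\gamma_\tau$, with $\tau<1$. The densities $\Theta_Y$ and $\Theta_X$ agree on $\Omega$. By (X7) applied in $Y$, and by lower semicontinuity of $\Theta_X$,
\[
\Theta_Y(q)=\lim_{t\uparrow\tau}\Theta_Y(\gamma_t)=\lim_{t\uparrow\tau}\Theta_X(\gamma_t)\ge\Theta_X(q).
\]
On the other hand $q$ is porous. So there are $c>0$ and $r_i\to0$ such that $B^X_{r_i}(q)$ contains a ball of radius $cr_i$ disjoint from $\bar\Omega$. Since $B_{r_i}^Y(q)\subset B^X_{r_i}(q)\cap\bar\Omega$ and $\meas$ is locally doubling, we get $\Theta_Y(q)\le(1-c')\Theta_X(q)$ for some $c'>0$. This is a contradiction.
\end{proof}

\end{document}
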